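\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\G}{\mathbb G}
\renewcommand{\O}{\mathbb O}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsct}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}
\title[Limit canonical systems by one determinant]
{Limit canonical systems on curves with two components, by one determinant}
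\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esteves and Medeiros determined the limits of canonical systems and of
Weierstrass points on a curve made of two components that meet at general
points. We give a short proof of their theorem. A single determinant shows that
the Pl\"ucker coordinates of a limit are, up to fixed constants, limits of
monomials in the smoothing parameters of the nodes. So the variety of limits is
a union of torus orbits in a projective space, and its properties follow from
minimizing a linear function on a finite set.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{subsct}\emph{Goal.}
Eisenbud and Harris \cite{EH} asked where Weierstrass points go when smooth
curves degenerate to a stable curve that is not of compact type. Esteves and
Medeiros \cite{EM} found the answer for two components meeting at general
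points. This article gives a new and much shorter proof of their theorem, under
the same hypotheses.

The mechanism is visible when both components are elliptic. Suppose they meet at
$\delta$ nodes, which a family smooths by equations $u_iv_i=a_i(t)$. On each
component, the limit canonical system consists of the differentials with at most
double poles at the nodes whose vector of coefficients of order $-2$ is zero or
represents the point
\[
\lim_{t\to0}\,(a_1(t):\cdots:a_\delta(t))\in\P^{\delta-1},
\]
once $u_i$ and $v_i$ are suitably scaled. So the limits form a $\P^{\delta-1}$.
In higher genus the $a_i$ are replaced by monomials in the $a_i$.
\end{subsct}

\begin{subsct}\emph{Some history.}
The theorem was announced in \cite{EM0}. Its proof in \cite{EM} finds the right
twists of the dualizing sheaf on every semistable model. It then decides which
pairs of twists occur, by adapting Main\`o's enriched structures \cite{Ma}, and
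computes closures of torus orbits in products of Grassmannians by a case
analysis. A second case analysis matches these closures with perturbations of
the singularity type of the family.

Amini, Esteves and Garcez \cite{AEG2} have since treated any number of
components. According to their account in \cite[\S1.1]{AEG1}, on which we rely
here, that work uses the tropical theory of \cite{AE}, the global residue
conditions of \cite{BCGGM} and the residue polytopes of \cite{AEG1}. The proof
below needs none of these tools, and no semistable models, but it covers only
two components.

Several of its ingredients are borrowed. The statements, the numerical data and
the idea that torus orbits govern the limits are from \cite{EM}. Regenerating by
prescribing the equations of the nodes goes back to \cite{Ma} and
\cite[\S6]{EM}. Limits of Wronskians on reducible curves were computed by
Esteves \cite{E}, and our definition of aspect is the reduction of a linear
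system as in \cite{AB}. The substitution $v=a/u$ is the basis of the plumbing
formulas in \cite{F,HN}. Reading a limit subspace from the orders of its minors
is familiar from valuated matroids \cite{DW}. Lemma~\ref{zeros} is the classical
count of zeros on an annulus, and Lemma~\ref{orbits} is the correspondence
between orbits and faces \cite[Ch.~5]{GKZ}; we prove both. What we believe to be
new is the closed formula of Theorem~\ref{det} and its use to treat all
smoothings and both components at once.
\end{subsct}

\begin{subsct}\label{approach}\emph{The general approach.}
Let $k$ be an algebraically closed field of characteristic $0$. Let $C$ be a
connected, reduced, projective, local complete intersection curve over $k$ with
two irreducible components $X$ and $Y$. Assume that $\Delta:=X\cap Y$ consists
of $\delta$ nodes of $C$. The components may be singular elsewhere. Their
arithmetic genera are $g_X$ and $g_Y$, so that of $C$ is $g=g_X+g_Y+\delta-1$.
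As in \cite{EM}, assume that $\delta>1$ or $g_Xg_Y>0$, and that $\Delta$ is in
\emph{general position}:
\begin{equation}\label{GP}
h^0(\omega_X(-D))=h^0(\omega_Y(-D'))=0
\end{equation}
for all effective divisors $D$ and $D'$ supported in $\Delta$, of degrees $g_X$
and $g_Y$.

Put $R:=k[[t]]$. A \emph{smoothing} of $C$ is a flat projective map
$\pi\colon S\to\Spec R$ with special fiber $C$ and smooth generic fiber
$S_\eta$. (Other discrete valuation rings with residue field $k$ are handled by
completing.) At $p\in\Delta$ it has an equation $u_pv_p=a_p(t)$. The orders
$\mu_p$ of the $a_p$ form its \emph{type} $\mu$. Its \emph{aspect} $V_{\pi,X}$ is
the space of restrictions to $X-\Delta$ of the sections of the relative
dualizing sheaf $\omega_\pi$ over $S-Y$. Define $V_{\pi,Y}$ symmetrically. Set
\begin{gather*}
\mathbb L:=\omega_X((1+g_Y)\Delta),\qquad
\mathbb M:=\omega_Y((1+g_X)\Delta),\\
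\G=\G_X\times\G_Y:=\Grass_g(H^0(\mathbb L))\times\Grass_g(H^0(\mathbb M)).
\end{gather*}
We shall see that $\nu_\pi:=(V_{\pi,X},V_{\pi,Y})$ lies in $\G$. Let $\V_\mu$ be
the set of the $\nu_\pi$ for $\pi$ of type $\mu$, and let $\V_{\mu,X}$ and
$\V_{\mu,Y}$ be its projections. The \emph{variety of limit canonical systems}
is $\V:=\bigcup_\mu\V_\mu$. These definitions agree with those of \cite{EM}; see
Remark~\ref{compare}.

Our approach is to compute $\nu_\pi$ directly. Under $v_p=a_p/u_p$, the term
$v_p^n$ in the expansion of a differential becomes $a_p^nu_p^{-n}$. So the polar
parts of $V_{\pi,X}$ come from the jets of $H^0(\omega_Y)$, the $n$th coefficient
at $p$ being multiplied by $a_p^n$. The minor that uses the first $d_p$
coefficients at each $p$ is thereby multiplied by
$\prod_pa_p^{d_p(d_p+1)/2}$. Condition \eqref{GP} says that these minors are
non-zero, and they dominate all others.
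\end{subsct}

\begin{subsct}\emph{Results.}
The main theorem of \cite{EM} has five parts. We prove all of them.
\begin{enumerate}
\item Each $\V_\mu$ has an explicit description by invertible sheaves on partial
normalizations of $C$ (Theorem~\ref{glue}; \cite[Thm.~8.2]{EM}).
\item The $\V_\mu$ form a finite stratification of $\V$ by tori. Numerical data
attached to $\mu$ give their dimensions and tell when two coincide
(Theorem~\ref{strata}; \cite[Thms.~8.5 and 10.1]{EM}).
\item The closure of $\V_\mu$ is the union of the $\V_{\mu'}$ for rational $\mu'$
near $\mu$ (Theorem~\ref{closure}; \cite[Thm.~10.5]{EM}).
\item $\V$ is projective and connected. It has pure dimension $\delta-1$, except
that it is a point if $g_X=g_Y=0$ (Theorem~\ref{global}; \cite[Thm.~10.6]{EM}).
\item The limit Weierstrass divisors on $C$ are exactly the cycles
$R_{\nu,X}+R_{\nu,Y}+g(\delta-2)\Delta$ for $\nu\in\V$, where $R_{\nu,X}$ and
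$R_{\nu,Y}$ are the ramification divisors of the two systems in $\nu$
(Theorem~\ref{final}; \cite[Thm.~10.7]{EM}).
\end{enumerate}
We also recover the count of irreducible components in \cite[Thm.~11.2]{EM}, and
find that up to isomorphism $\V$ depends only on $g_X$, $g_Y$ and $\delta$. The
auxiliary results of \cite{EM} on sheaves on semistable models are neither used
nor reproved. Apart from textbook material, the one result we quote is that
local deformations of $C$ globalize; see Lemma~\ref{exist}.
\end{subsct}

\begin{subsct}\emph{An overview.}
Section~2 expresses the limit Weierstrass divisor through the aspects.
Section~3 solves a minimization problem. Section~4 contains the determinant.
Section~5 shows that all leading terms of the $a_p$ occur and derives the
description by sheaves. Section~6 recalls how a torus orbit in a projective
space closes up. Section~7 deduces the structure of $\V$, and Section~8 counts
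its components.
\end{subsct}

\begin{subsct}\emph{Notation.}
For sets $G$ and $F$, write $G_F:=\prod_{p\in F}G$. A plus sign, as in
$\Z^+_\Delta$, means that all entries are positive. We identify $p\in\Delta$ with
a unit vector of $\Z_\Delta$, a subset of $\Delta$ with the sum of its elements,
and a vector of $\Z_\Delta$ with a divisor on $X$ or on $Y$. We put
$|d|:=\sum d_p$, $\langle\mu,d\rangle:=\sum\mu_pd_p$ and $c^d:=\prod c_p^{d_p}$.
Whatever is said for $X$ also holds, and will be used, with $X$ and $Y$
exchanged.
\end{subsct}

\section{Limit canonical systems and Weierstrass divisors}

\begin{subsct}\label{local}\emph{Local equations.}
Fix once and for all formal parameters $u_p$ of $X$ and $v_p$ of $Y$ at each
$p\in\Delta$. Let $\pi$ be a smoothing. Since $uv=s$ is the versal deformation
of a node, the parameters lift so that
\[
A_p:=\widehat\Ocal_{S,p}=R[[u_p,v_p]]/(u_pv_p-a_p),\qquad
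a_p=c_pt^{\mu_p}+\text{higher terms},
\]
with $\mu\in\Z_\Delta^+$ and $c\in k^*_\Delta$. (We have $a_p\ne0$ because
$S_\eta$ is smooth.) We call $(\mu,c)$ the \emph{leading data} of $\pi$. At $p$,
the sheaf $\omega_\pi$ is generated by
\[
\theta_p:=du_p/u_p=-dv_p/v_p.
\]

Each element of $A_p$ is the sum of a power series in $u_p$ and a power series
in $v_p$, with coefficients in $R$. Substituting $v_p=a_p/u_p$ embeds $A_p$ in
$\varprojlim_m(R/t^m)((u_p))$. This is a discrete valuation ring with parameter
$t$ and residue field $k((u_p))$. Its closed point maps to the generic point of
$X$, so its spectrum maps into $S-Y$. Hence \emph{a section $s$ of $\omega_\pi$
over $S-Y$ has an expansion $\sum_{n\in\Z}r_nu_p^n\theta_p$ with all $r_n\in R$,
which reduces modulo $t$ to the Laurent expansion of $s|_X$ at $p$.}
\end{subsct}

\begin{subsct}\label{lattice}\emph{Two lattices.}
Put $H:=H^0(S,\omega_\pi)$ and $\Lambda:=H^0(S-Y,\omega_\pi)$. By base change,
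$H$ is free of rank $g$ and $H/tH=H^0(\omega_C)$. Also
$H\subseteq\Lambda\subseteq H[1/t]=H^0(S_\eta,\omega_\pi)$. As $t$ cuts out
$X-\Delta$ in $S-Y$, restriction gives $\Lambda/t\Lambda=V_{\pi,X}$.

The module $\Lambda$ is free of rank $g$ as well. Indeed, elements that are
independent modulo $t$ are independent over $k((t))$, so
$\dim\Lambda/t\Lambda\le g$. Since $S$ is integral, $\Lambda$ embeds in the stalk
of $\omega_\pi$ at the generic point of $X$, so it is $t$-adically separated. As
$R$ is complete, $\Lambda$ is finitely generated. In particular,
$\dim V_{\pi,X}=g$.
\end{subsct}

\begin{remark}\label{compare}
In \cite{EM} the points of $\Delta$ are first resolved. The resulting surface
$\wt S$ has a chain of $\mu_p-1$ rational curves over $p$, and contracting the
chains gives back $S$. So the regular smoothings of the $\mu$-semistable model
considered there correspond to our smoothings of type $\mu$. The aspect is there
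the restriction to $X$ of $H^0(\wt S,\omega_{\wt S/R}(D))$, for a certain divisor
$D$ supported over $Y$ for which this restriction has dimension $g$. These
sections lie in $\Lambda$. So that aspect is contained in $V_{\pi,X}$, and equals
it by dimension.
\end{remark}

\begin{lemma}\label{zeros}
Let $\mathcal N$ be an invertible sheaf on $S$ and $f$ a non-zero section of it
over $S_\eta$. Let $Z\subset S$ be the closure of the zero scheme of $f$.
Multiply $f$ by the power of $t$ that makes its order along $X$ zero, and let
$f_X$ be the resulting rational section of $\mathcal N|_X$. Define $f_Y$ in the
same way. Then, as cycles on $C$,
\[
[Z\cap C]=[\dv f_X]+[\dv f_Y].
\]
\end{lemma}

\begin{proof}
Near a point of $X-\Delta$ the special fiber is integral. So there the rescaled
$f$ is regular and is not a zero-divisor modulo $t$. Its zero scheme is then flat
over $R$, hence equals $Z$, and it cuts out $\dv f_X$. The same holds on
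$Y-\Delta$.

Let $p\in\Delta$, trivialize $\mathcal N$ at $p$, and drop the index $p$. As $Z$
is finite and flat over the complete ring $R$, the multiplicity of $p$ in
$[Z\cap C]$ is $z(f):=\dim_{k((t))}A[1/t]/(f)$. We claim that
\[
z(f)=\ord_uf_X+\ord_vf_Y\qquad\text{for every non-zero }f\in A[1/t].
\]
Both sides turn products into sums. Both vanish on the units $t$ and $u$ of
$A[1/t]$, since $u_X=u$ and $u_Y=c/v$. The orders of $t$ along $X$ and $Y$ are
$(1,1)$, and those of $u$ are $(0,\mu)$. Replacing $f$ by a suitable
$f^\mu t^iu^j$, we may thus assume that both orders of $f$ are zero. As $A/tA$ is
reduced, $f$ then lies in $A$ and is not a zero-divisor modulo $t$. So $A/fA$ is
finite and flat over $R$, and
\[
z(f)=\dim_kk[[u,v]]/(uv,f)=\ord_uf_X+\ord_vf_Y.\qedhere
\]
\end{proof}

\begin{subsct}\emph{Wronskians.}
Put $N:=g(g+1)/2$. The Wronskian of differentials $f_1\,dz,\dots,f_g\,dz$ is
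$\det(d^jf_i/dz^j)\,(dz)^N$, with $0\le j<g$. It does not depend on the local
coordinate $z$. In characteristic $0$ it is non-zero if the differentials are
independent. The \emph{Weierstrass scheme} of $S_\eta$ is the zero scheme of the
Wronskian of a basis of $H^0(S_\eta,\omega_\pi)$. Its closure cuts out on $C$ the
\emph{limit Weierstrass divisor} $[W_\pi]$. The \emph{ramification divisor} of
$V\in\G_X$ is the cycle of the Wronskian of a basis of $V$, viewed as a section
of
\[
\mathbb L^{\otimes g}\otimes\omega_X^{\otimes(N-g)}
=\omega_X^{\otimes N}(g(1+g_Y)\Delta).
\]
For $\nu\in\G$ let $R_{\nu,X}$ and $R_{\nu,Y}$ be the ramification divisors of
its two entries, and put
\[
W_\nu:=R_{\nu,X}+R_{\nu,Y}+g(\delta-2)\Delta.
\]
\end{subsct}

\begin{theorem}\label{wronski}
If $\nu:=\nu_\pi$ lies in $\G$, then $[W_\pi]=W_\nu$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{zeros} to $\mathcal N:=\omega_\pi^{\otimes N}$ and the Wronskian
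$f$ of a basis of $\Lambda$. Forming Wronskians commutes with restriction to the
smooth locus of $X-\Delta$, so $f_X$ is the Wronskian of a basis of $V_{\pi,X}$.
Since $\mathcal N|_X=\omega_X^{\otimes N}(N\Delta)$, we get
\[
[\dv f_X]=R_{\nu,X}+(N-g(1+g_Y))\Delta.
\]
A change of basis multiplies $f$ by an element of $k((t))^*$, so the symmetric
formula holds for $f_Y$. Finally, $2N-g(2+g_X+g_Y)=g(\delta-2)$.
\end{proof}

\section{A numerical lemma}

\begin{subsct}\label{data}\emph{Weights and numerical data.}
The \emph{weight} of a finite subset $E\subset\Delta\times\Z^+$ is
\[
w(E):=\sum_{(p,n)\in E}np\in\Z_\Delta,\qquad\text{so that}\qquad
\langle\mu,w(E)\rangle=\sum_{(p,n)\in E}n\mu_p.
\]
For $d\in\Z_\Delta$ with $d\ge0$, put $E_d:=\{(p,n)\mid1\le n\le d_p\}$ and
$w(d):=w(E_d)$. Thus $w(d)_p=d_p(d_p+1)/2$. For an integer $h\ge0$, let $D_h$ be
the finite set of $d\ge0$ with $|d|=h$.

Given $\mu\in\R_\Delta^+$ and $h$, let $\gamma$ be the least real number such
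that $\sum_p\lfloor\gamma/\mu_p\rfloor\ge h$. Put
\[
\alpha_p:=\lfloor\gamma/\mu_p\rfloor,\qquad
I:=\{p\in\Delta\mid\gamma/\mu_p\in\Z\},\qquad
I^*:=\begin{cases}I&\text{if }|\alpha|>h,\\ \emptyset&\text{otherwise.}\end{cases}
\]
For $h=g_Y$ denote these data by $\gamma_\mu,\alpha_\mu,I_\mu,I^*_\mu$, and for
$h=g_X$ by $\epsilon_\mu,\beta_\mu,J_\mu,J^*_\mu$. The pair $(\alpha,I)$ is the
one defined in \cite[\S3]{EM}; the vector $\rho$ used there is given by
$\rho_p=\mu_p(\alpha_p+1)-\gamma$.
\end{subsct}

\begin{lemma}\label{num}
Keep the notation of {\rm\ref{data}}. Then $h\le|\alpha|<h+|I|$, and:
\begin{enumerate}
\item The $h$-element sets $E$ that minimize $\langle\mu,w(E)\rangle$ are the
$E_d$ with $d$ in
\[
D_h(\mu):=\{\alpha-Q\mid Q\subseteq I,\ |Q|=|\alpha|-h\}\subseteq D_h.
\]
\item The set $D_h(\mu)$ and the pair $(\alpha,I^*)$ determine each other, and
$\alpha_p\le h$ for all $p$.
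\item The differences $w(d)-w(d')$, for $d,d'\in D_h(\mu)$, span the same
subspace of $\R_\Delta$ as the vectors $p/\mu_p-q/\mu_q$, for $p,q\in I^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h=0$, then $\gamma=0$, $\alpha=0$ and $I=\Delta$, and all is clear. Let
$h>0$. Then $\gamma>0$ is the $h$th smallest of the numbers $n\mu_p$, counted
with repetition. The pairs $(p,n)$ with $n\mu_p<\gamma$ form $E_{\alpha-I}$, and
those with $n\mu_p\le\gamma$ form $E_\alpha$. So $|\alpha|-|I|<h\le|\alpha|$, and
the minimizers are the $h$-element sets between $E_{\alpha-I}$ and $E_\alpha$.
This is Statement~1. Since $|Q|<|I|$, the vector $\alpha$ is the coordinatewise
maximum of $D_h(\mu)$, and $I^*$ is the set of coordinates that vary on
$D_h(\mu)$. Statement~2 follows. Statement~3 follows from
$w(\alpha-Q)=w(\alpha)-\gamma\sum_{p\in Q}p/\mu_p$, by exchanging one element of
$Q$ at a time.
\end{proof}

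\section{Degeneration}

\begin{subsct}\label{minors}\emph{Minors.}
Expand meromorphic differentials $\varphi$ on $X$ and $\psi$ on $Y$ at
$p\in\Delta$ as
\[
\varphi=\sum_n\varphi_{p,n}u_p^n\theta_p,\qquad
\psi=\sum_n\psi_{p,n}v_p^n\theta_p.
\]
Put $h:=g_Y$ and $\pol(\varphi):=(\varphi_{p,-n})_{(p,n)\in\Delta\times\Z^+}$.
The kernel of $\pol$ on $H^0(X-\Delta,\omega_X)$ is $H^0(\omega_X(\Delta))$. It
has dimension $g_X+\delta-1=g-h$.

Let $V\subseteq H^0(X-\Delta,\omega_X)$ be a $g$-dimensional space containing
this kernel, and let $\varphi_1,\dots,\varphi_h$ be a basis of a complement of
the kernel in $V$. Let $\psi_1,\dots,\psi_h$ be a basis of $H^0(\omega_Y)$. Fix
an ordering of $\Delta\times\Z^+$, and for each $h$-element subset $E$ put
\[
\Phi_E(V):=\det\big((\varphi_i)_{p,-n}\big)_{i,\,(p,n)\in E},\qquad
\Psi_E:=\det\big((\psi_i)_{p,n}\big)_{i,\,(p,n)\in E}.
\]
An empty determinant is $1$. Each of the two families is well defined up to a
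common factor. The $\Phi_E(V)$ are the Pl\"ucker coordinates of $\pol(V)$, so
they are not all zero and they determine $V$.

A form $\psi\in H^0(\omega_Y)$ lies in $H^0(\omega_Y(-d))$ if and only if
$\psi_{p,n}=0$ for all $(p,n)\in E_d$. So Condition \eqref{GP} on $Y$ says that
\begin{equation}\label{nonzero}
\Psi_{E_d}\ne0\quad\text{for every }d\in D_h.
\end{equation}
\end{subsct}

\begin{theorem}\label{det}
Let $\pi$ be a smoothing with leading data $(\mu,c)$. Then $V:=V_{\pi,X}$
contains $H^0(\omega_X(\Delta))$ and, up to a common factor,
\[
\Phi_E(V)=\begin{cases}
c^{w(d)}\,\Psi_E&\text{if $E=E_d$ with $d\in D_{g_Y}(\mu)$,}\\
0&\text{otherwise.}
\end{cases}
\]
In particular,
$V\subseteq H^0(\omega_X(\Delta+\alpha_\mu))\subseteq H^0(\mathbb L)$.
\end{theorem}

\begin{proof}
Recall \ref{lattice}. By elementary divisors, $H$ has a basis $s_1,\dots,s_g$
such that the $t^{-e_i}s_i$ form a basis of $\Lambda$, where
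$e_1\ge\dots\ge e_g\ge0$. The map $H/tH\to\Lambda/t\Lambda$ is the restriction of
$H^0(\omega_C)$ to $X$. Its kernel is $H^0(\omega_Y)$, so by dimension its image
is $H^0(\omega_X(\Delta))$. Therefore $e_i>0$ exactly for $i\le h$, and in
\ref{minors} we may take
\[
\psi_i:=s_i|_Y,\qquad\varphi_i:=(t^{-e_i}s_i)|_X\qquad(i=1,\dots,h).
\]

At $p\in\Delta$ write
\[
s_i=\Big(\sum_{n\ge0}x_{i,p,n}u_p^n+\sum_{n\ge1}y_{i,p,n}v_p^n\Big)\theta_p
\]
with coefficients in $R$. Then $y_{i,p,n}$ reduces modulo $t$ to
$(\psi_i)_{p,n}$. Substitute $v_p=a_p/u_p$. By \ref{local}, the element
$t^{-e_i}a_p^ny_{i,p,n}$ lies in $R$ and reduces to $(\varphi_i)_{p,-n}$. Take
determinants, and put $e:=e_1+\dots+e_h$. For every $h$-element set $E$ we find
that
\begin{equation}\label{key}
t^{-e}\,a^{w(E)}\det(y_{i,p,n})_{i,\,(p,n)\in E}
\quad\text{lies in $R$ and reduces to }\Phi_E(V).
\end{equation}
The determinant in \eqref{key} lies in $R$ and reduces to $\Psi_E$.

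Let $\ell$ be the minimum of $\langle\mu,w(E)\rangle$, which is the order of
$a^{w(E)}$. Some $\Phi_E(V)$ is non-zero, so $e\ge\ell$. If $E$ is a minimizer,
the determinant in \eqref{key} is a unit by Lemma~\ref{num} and \eqref{nonzero},
so $e\le\ell$. Hence $e=\ell$, and reducing \eqref{key} gives the formula.

For the last assertion, note that $\Phi_E(V)\ne0$ only if
$E\subseteq E_{\alpha_\mu}$, and that $\alpha_{\mu,p}\le g_Y$.
\end{proof}

\section{Regeneration}

\begin{lemma}\label{exist}
Every $(\mu,c)\in\Z^+_\Delta\times k^*_\Delta$ occurs as the leading data of a
smoothing.
\end{lemma}

\begin{proof}
We use the following standard fact. \emph{Let a flat formal deformation over $R$
of $\widehat\Ocal_{C,x}$ be given for each singular point $x$ of a reduced,
projective, local complete intersection curve $C$. Then some flat projective
deformation of $C$ over $R$ induces all of them.} See \cite[Lemma~1.3 and
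Prop.~1.5]{DM}, whose proofs use only these properties of $C$. The obstructions
to patching local deformations, and to lifting an ample sheaf, lie in second
cohomology groups on a curve, and Grothendieck's existence theorem algebraizes
the result.

At $p\in\Delta$ prescribe $u_pv_p=c_pt^{\mu_p}$. Near any other singular point,
$C$ is the fiber over $0$ of a map $f$ from an open subset of $\mathbb A^n$ to
$\mathbb A^{n-1}$. By generic smoothness, the critical values of $f$ lie in a
proper closed subset. Choose $b\in k^{n-1}$ outside it and prescribe $f=tb$. All
these local deformations have smooth generic fiber. So does the global one,
since a singular point of its generic fiber would specialize to a singular point
of $C$.
\end{proof}

\begin{subsct}\label{sheaves}\emph{Gluing.}
Fix $\mu\in\Z_\Delta^+$ and omit it from the numerical data. Put
\[
L_X:=\omega_X(\Delta+\alpha),\quad L_Y:=\omega_Y(I-\alpha),\quad
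M_X:=\omega_X(J-\beta),\quad M_Y:=\omega_Y(\Delta+\beta).
\]
For $Q\subseteq\Delta$, let $C_Q$ be the union of $X$ and $Y$ glued along $Q$
only. Let $\mathcal P_X$ be the set of classes of invertible sheaves $L$ on $C_I$
with restrictions $L_X$ and $L_Y$, and let $V(L)$ be the image of
$H^0(L)\to H^0(L_X)$. Let $\mathcal P_Y$ be the set of classes of invertible
sheaves $M$ on $C_J$ with restrictions $M_X$ and $M_Y$, and let $V(M)$ be the
image of $H^0(M)\to H^0(M_Y)$.

If $g_Xg_Y>0$, write $\gamma/\epsilon=\wt\alpha/\wt\beta$ with $\wt\alpha$ and
$\wt\beta$ coprime positive integers. For $p\in I\cap J$ we then have
$(\alpha_p,\beta_p)=n_p(\wt\alpha,\wt\beta)$ with $n_p\in\Z^+$. So
$\theta_p^{\wt\alpha+\wt\beta}$ generates both
$L_X^{\otimes\wt\beta}\otimes M_X^{\otimes\wt\alpha}$ and
$L_Y^{\otimes\wt\beta}\otimes M_Y^{\otimes\wt\alpha}$ at $p$. Matching these
generators gives an invertible sheaf $K$ on $C_{I\cap J}$. It is the twist of the
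pullback of $\omega_C^{\otimes(\wt\alpha+\wt\beta)}$ displayed in
\cite[(8.2.2)]{EM}.
\end{subsct}

\begin{theorem}\label{glue}
Keep the notation of {\rm\ref{sheaves}}.
\begin{enumerate}
\item If $g_Y>0$, then $\V_{\mu,X}=\{V(L)\mid L\in\mathcal P_X\}$. Otherwise
$\V_{\mu,X}=\{H^0(L_X)\}$.
\item If $g_X>0$, then $\V_{\mu,Y}=\{V(M)\mid M\in\mathcal P_Y\}$. Otherwise
$\V_{\mu,Y}=\{H^0(M_Y)\}$.
\item If $g_Xg_Y>0$, then $\V_\mu$ consists of the pairs $(V(L),V(M))$, for
$L\in\mathcal P_X$ and $M\in\mathcal P_Y$ whose pullbacks to $C_{I\cap J}$
satisfy $L^{\otimes\wt\beta}\otimes M^{\otimes\wt\alpha}\cong K$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $g_Y=0$, Theorem~\ref{det} gives $V_{\pi,X}=H^0(\omega_X(\Delta))=H^0(L_X)$.
Let $g_Y>0$, so that $\alpha_p>0$ for $p\in I$. The members of $\mathcal P_X$ are
the sheaves $L_\lambda$, for $\lambda\in k^*_I$, whose sections are the pairs
$(\varphi,\psi)$ of sections of $L_X$ and $L_Y$ with
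\[
\varphi_{p,-\alpha_p}=\lambda_p\psi_{p,\alpha_p}\quad\text{for all }p\in I.
\]
Multiplying $\lambda$ by a scalar does not change the class of $L_\lambda$. We
claim that a smoothing with leading data $(\mu,c)$ has
\begin{equation}\label{VL}
V_{\pi,X}=V(L_\lambda),\quad\text{where }\lambda_p=c_p^{\alpha_p}.
\end{equation}

Both sides contain $H^0(\omega_X(\Delta))$, so we compare their images under
$\pol$. Consider the matrix $(c_p^n(\psi_i)_{p,n})$, with columns indexed by
$E_\alpha$. Its maximal minors are the $c^{w(E)}\Psi_E$. By \eqref{nonzero}, the
columns in $E_{\alpha-I}$ are independent, and the corresponding coefficients cut
out $H^0(L_Y)$ in $H^0(\omega_Y)$. So, for a suitable basis $\psi_i$, the matrix
is the first of
\[
\begin{pmatrix}1&*\\0&G\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&G\end{pmatrix},
\]
where the rows of $G$ are the vectors $(\lambda_p\psi_{p,\alpha_p})_{p\in I}$ for
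$\psi$ in a basis of $H^0(L_Y)$. By Riemann--Roch, $\pol$ maps $H^0(L_X)$ onto
$k_{E_\alpha}$. Hence the rows of the second matrix span $\pol(V(L_\lambda))$.
Its maximal minors agree with those of the first when $E\supseteq E_{\alpha-I}$,
and vanish otherwise. They are thus the numbers in Theorem~\ref{det}, which
proves \eqref{VL}. Statements~1 and~2 follow by Lemma~\ref{exist}.

For Statement~3, define $M_\kappa$ for $\kappa\in k^*_J$ by
$\psi_{p,-\beta_p}=\kappa_p\varphi_{p,\beta_p}$. At $p\in I\cap J$, the sheaf
$L_\lambda^{\otimes\wt\beta}\otimes M_\kappa^{\otimes\wt\alpha}$ is generated by
the pair $(\lambda_p^{\wt\beta},\kappa_p^{\wt\alpha})\,
\theta_p^{\wt\alpha+\wt\beta}$. So it is isomorphic to $K$ if and only if
$\lambda_p^{\wt\beta}/\kappa_p^{\wt\alpha}$ is independent of $p\in I\cap J$.
This holds when $\lambda_p=c_p^{\alpha_p}$ and $\kappa_p=c_p^{\beta_p}$.
Conversely, if it holds, scale $\lambda$ so that the ratio is $1$. By
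coprimality, $(\lambda_p,\kappa_p)=(z_p^{\wt\alpha},z_p^{\wt\beta})$ for some
$z_p\in k^*$; let $c_p$ be an $n_p$th root of $z_p$. For $p$ in only one of $I$
and $J$, let $c_p$ be an $\alpha_p$th root of $\lambda_p$ or a $\beta_p$th root
of $\kappa_p$. Choose the other $c_p$ freely, and apply Lemma~\ref{exist} and
\eqref{VL}.
\end{proof}

\section{Boundary of torus orbits}

\begin{subsct}
Let $\Sigma$ be a finite set and $w\colon\Sigma\to\Z_\Delta$ a map. Let
$T:=k^*_\Delta$ act on $\P(k_\Sigma)$, with $c$ multiplying the $i$th coordinate
by $c^{w(i)}$. For non-empty $F\subseteq\Sigma$, let $1_F$ be the point with
coordinates $1$ on $F$ and $0$ elsewhere, and let $\O_F$ be its orbit. Distinct
sets $F$ give disjoint orbits. For $\varepsilon\in\R_\Delta$, let $F^\varepsilon$
be the set of $i\in F$ at which $\langle\varepsilon,w(i)\rangle$ attains its
minimum on $F$.
\end{subsct}

\begin{lemma}\label{orbits}
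Let $F\subseteq\Sigma$ be non-empty and $\mu\in\R_\Delta$.
\begin{enumerate}
\item $\O_F$ is locally closed and isomorphic to a torus. Its dimension is that
of the span of the $w(i)-w(j)$, for $i,j\in F$.
\item There are rational $\mu'$ arbitrarily near $\mu$ with $F^{\mu'}=F^\mu$.
\item $F^{\mu+\varepsilon}=(F^\mu)^\varepsilon$ for all $\varepsilon$ near $0$.
\item $\ol\O_F=\bigcup_{\varepsilon\in\Z_\Delta}\O_{F^\varepsilon}
=\bigcup_{\varepsilon\in\R_\Delta}\O_{F^\varepsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit $\O_F$ is the quotient of $T$ by the common kernel of the characters
$w(i)-w(j)$, whence Statement~1. The condition $F^{\mu'}=F^\mu$ is a finite
system of homogeneous linear equations and strict inequalities in $\mu'$, with
integer coefficients, whence Statement~2. Strict inequalities survive small
perturbations, whence Statement~3.

Let $a$ be a point of $T$ over $k((t))$, with leading terms
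$c_pt^{\varepsilon_p}$. Then $a\cdot1_F$ tends to $c\cdot1_{F^\varepsilon}$ as
$t\to0$. Every point $x\in\ol\O_F$ is such a limit. Indeed, the closure of the
graph of $T\to\O_F$ in $(\P^1)^\delta\times\P(k_\Sigma)$ has a point over $x$.
Take an irreducible curve through this point that meets the graph, and a branch
of it at the point. This gives the first equality in Statement~4. The second
follows from Statement~2 by clearing denominators.
\end{proof}

\section{The variety of limit canonical systems}

\begin{subsct}\label{embed}\emph{The strata as orbits.}
Apply Section~6 to
\[
\Sigma:=D_{g_Y}\times D_{g_X},\qquad w(d,d'):=w(d)+w(d').
\]
For $\mu\in\R^+_\Delta$ put $F_\mu:=\Sigma^\mu$. By Lemma~\ref{num},
$F_\mu=D_{g_Y}(\mu)\times D_{g_X}(\mu)$.

Let $\G'_X\subseteq\G_X$ be the closed set of those
$V\supseteq H^0(\omega_X(\Delta))$ for which $\Phi_E(V)=0$ unless $E$ is one of
the $E_d$. By \eqref{nonzero}, the rescaled Pl\"ucker map
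\[
V\longmapsto\big(\Phi_{E_d}(V)/\Psi_{E_d}\big)_{d\in D_{g_Y}}
\]
is a closed embedding of $\G'_X$ in a projective space. Do the same for $Y$ and
compose with the Segre map. We get a closed embedding of $\G'_X\times\G'_Y$ in
$\P(k_\Sigma)$, which we treat as an inclusion. Theorem~\ref{det} now says that
$\nu_\pi=c\cdot1_{F_\mu}$ if $\pi$ has leading data $(\mu,c)$. So
Lemma~\ref{exist} gives
\begin{equation}\label{main}
\V_\mu=\O_{F_\mu}.
\end{equation}
In the same way $\V_{\mu,X}=\O_{D_{g_Y}(\mu)}$ and
$\V_{\mu,Y}=\O_{D_{g_X}(\mu)}$ in the two factors.

The set $F_\mu$ does not change when $\mu$ is scaled, so $\V_{r\mu}=\V_\mu$ for
$r\in\Z^+$. We use these formulas to define $\V_\mu$, $\V_{\mu,X}$ and
$\V_{\mu,Y}$ for all $\mu\in\R^+_\Delta$. By Lemma~\ref{orbits}(2), no new sets
arise.

Let $\Gamma_\mu$ be the graph with vertex set $\Delta$ in which two vertices are
joined when both lie in $I^*_\mu$ or both lie in $J^*_\mu$.
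\end{subsct}

\begin{theorem}\label{strata}
Let $\mu,\mu'\in\R^+_\Delta$.
\begin{enumerate}
\item $\V_{\mu,X}=\V_{\mu',X}$ if and only if
$(\alpha_\mu,I^*_\mu)=(\alpha_{\mu'},I^*_{\mu'})$, and $\V_{\mu,Y}=\V_{\mu',Y}$ if
and only if $(\beta_\mu,J^*_\mu)=(\beta_{\mu'},J^*_{\mu'})$.
\item If both equalities hold, then $\V_\mu=\V_{\mu'}$. Otherwise
$\V_\mu\cap\V_{\mu'}=\emptyset$. There are finitely many distinct $\V_\mu$.
\item $\V_{\mu,X}$ and $\V_{\mu,Y}$ are locally closed and isomorphic to tori, of
dimensions $\max(|I^*_\mu|-1,0)$ and $\max(|J^*_\mu|-1,0)$.
\item $\V_\mu$ is closed in $\V_{\mu,X}\times\V_{\mu,Y}$ and isomorphic to a
torus. Its dimension is $\delta$ minus the number of connected components of
$\Gamma_\mu$, that is,
\[
\dim\V_\mu=\begin{cases}
0&\text{if }I^*_\mu=J^*_\mu=\emptyset,\\
|I^*_\mu\cup J^*_\mu|-2&\text{if $I^*_\mu$ and $J^*_\mu$ are non-empty and disjoint,}\\
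|I^*_\mu\cup J^*_\mu|-1&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Statements~1 and~2 follow from \ref{embed} and Lemma~\ref{num}(2). Statement~3
follows from Lemmas~\ref{orbits}(1) and~\ref{num}(3). By Lemma~\ref{num}(3)
again, the differences of weights on $F_\mu$ span the same space as the vectors
\begin{equation}\label{edges}
p/\mu_p-q/\mu_q\qquad\text{for $pq$ an edge of }\Gamma_\mu.
\end{equation}
Up to scaling the coordinates, these are the columns of the incidence matrix of
$\Gamma_\mu$. This gives $\dim\V_\mu$. Finally, the non-zero coordinates of a
point of $\V_{\mu,X}\times\V_{\mu,Y}$ are exactly those in $F_\mu$, while a point
of $\ol\V_\mu-\V_\mu$ has fewer by Lemma~\ref{orbits}(4).
\end{proof}

\begin{theorem}\label{closure}
Each $\mu\in\Q^+_\Delta$ has an open neighborhood $U_\mu\subseteq\Q^+_\Delta$
such that
\[
\ol\V_\mu=\bigcup_{\mu'\in U}\V_{\mu'}
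\]
for every open neighborhood $U\subseteq U_\mu$ of $\mu$.
\end{theorem}

\begin{proof}
By Lemma~\ref{orbits}(3), we may choose $U_\mu$ so that
$F_{\mu'}=(F_\mu)^{\mu'-\mu}$ for all $\mu'\in U_\mu$. Every
$\varepsilon\in\Z_\Delta$ is a positive multiple of $\mu'-\mu$ for some
$\mu'\in U$. Now apply Lemma~\ref{orbits}(4) and \eqref{main}.
\end{proof}

\begin{theorem}\label{global}
The variety $\V$ is projective and connected. If $g_X=g_Y=0$, it is the single
point $(H^0(\omega_X(\Delta)),H^0(\omega_Y(\Delta)))$. Otherwise it has pure
dimension $\delta-1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{closure}, $\V$ is the union of the finitely many closed sets
$\ol\V_\mu$, so it is projective. Each $\V_\mu$ is connected, and
$\V_{\mu'}\subseteq\ol\V_\mu$ for all real $\mu'$ near a real $\mu$ by
Lemma~\ref{orbits}. So the connected component of $\V$ that contains $\V_\mu$ is
a locally constant function of $\mu\in\R^+_\Delta$. Hence $\V$ is connected. The
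case $g_X=g_Y=0$ is covered by Theorem~\ref{det}.

Assume now, say, that $g_Y>0$. If $F_{\mu'}\subseteq F_\mu$, then
$F_{\mu'}=(F_\mu)^{\mu'}$, so $\V_{\mu'}\subseteq\ol\V_\mu$. It is therefore
enough to prove that $\Gamma_\mu$ is connected whenever $F_\mu$ is maximal among
the $F_{\mu'}$. Suppose instead that $Q\ne\Delta$ is a component of $\Gamma_\mu$.
For real $s>0$, obtain $\mu(s)$ from $\mu$ by multiplying the coordinates in $Q$
by $s$. Then $\mu(s)$ is orthogonal to the vectors \eqref{edges}, so
$\langle\mu(s),w\rangle$ is constant on $F_\mu$.

The set of $s>0$ with $F_\mu\subseteq F_{\mu(s)}$ is closed and contains $1$. For
such $s$ we have $F_\mu=F_{\mu(s)}$ by maximality, so the set is also open, by
Lemma~\ref{orbits}(3) and the constancy just noted. Thus $F_{\mu(s)}=F_\mu$ for
all $s>0$. But the members of $D_{g_Y}(\mu(s))$ are non-zero vectors, supported
in $Q$ for small $s$ and in $\Delta-Q$ for large $s$. This is a contradiction.
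\end{proof}

\begin{theorem}\label{final}
The set of limit Weierstrass divisors of smoothings of $C$ is
$\{W_\nu\mid\nu\in\V\}$.
\end{theorem}

\begin{proof}
Every $\nu_\pi$ lies in $\G$ by Theorem~\ref{det}, so $[W_\pi]=W_{\nu_\pi}$ by
Theorem~\ref{wronski}. The $\nu_\pi$ are the points of $\V$, and these are listed
by \eqref{main} or by Theorem~\ref{glue}.
\end{proof}

\section{Miscellany}

\begin{corollary}
Assume that $\delta>1$ and $g_X+g_Y>0$. Put
\[
n_\delta(h):=\binom{h+\delta-1}{\delta}-\binom h\delta,\qquad
g_{i,j}:=\gcd(g_X+i,g_Y+j).
\]
The number $N(\V)$ of irreducible components of $\V$ is the number of rays
$\R^+\mu$ with $\Gamma_\mu$ connected, and
\[
N(\V)\ge n_\delta(g_X)+n_\delta(g_Y)
-\sum_{i,j=1}^{\delta-1}\binom{g_{i,j}-1}{\delta-1}.
\]
If $\delta=2$, equality holds and $N(\V)=g-g_{1,1}$. If $g_Xg_Y=0$ or $g_X=g_Y$,
then $N(\V)=n_\delta(\max(g_X,g_Y))$. Finally, $\V$ is irreducible if and only if
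$g_X,g_Y\le1$.
\end{corollary}

\begin{proof}
By Theorems~\ref{strata} and~\ref{global}, the components are the $\ol\V_\mu$
with $\Gamma_\mu$ connected. For such $\mu$ the vectors \eqref{edges} span
$\mu^\perp$, so $F_\mu$ determines the ray of $\mu$.

The count now proceeds as in \cite[\S11]{EM}. We have $I^*_\mu=\Delta$ exactly
when $\mu$ is proportional to $(1/\alpha_p)_p$ for some $\alpha\in\Z^+_\Delta$
with $g_Y<|\alpha|<g_Y+\delta$, and then $\alpha_\mu=\alpha$. This gives
$n_\delta(g_Y)$ rays. Likewise $J^*_\mu=\Delta$ gives $n_\delta(g_X)$ rays. The
rays common to both families correspond to proportional $\alpha$ and $\beta$. If
$|\beta|=g_X+i$ and $|\alpha|=g_Y+j$, this means that
\[
(\beta,\alpha)=\big((g_X+i)\tau/g_{i,j},\ (g_Y+j)\tau/g_{i,j}\big)
\]
for some $\tau\in\Z^+_\Delta$ with $|\tau|=g_{i,j}$. There are
$\binom{g_{i,j}-1}{\delta-1}$ such $\tau$, whence the inequality.

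If $\delta=2$, or $g_Xg_Y=0$, or $g_X=g_Y$, then $\Gamma_\mu$ is connected only
when $I^*_\mu$ or $J^*_\mu$ is $\Delta$. In the second case one family is empty,
and in the third the two coincide. This gives the exact values. The last
assertion follows because $N(\V)\ge n_\delta(\max(g_X,g_Y))$, where
$n_\delta(1)=1$ and $n_\delta(h)>1$ for $h>1$.
\end{proof}

\begin{remark}
By \eqref{main}, the subset $\V\subseteq\P(k_\Sigma)$ depends only on $g_X$,
$g_Y$ and $\delta$. The curve $C$ enters only through the constants $\Psi_{E_d}$
and their counterparts for $X$, which place $\V$ inside $\G$.
\end{remark}

\begin{remark}
For a single $\mu$, the proofs of Theorems~\ref{det} and~\ref{glue} use
\eqref{nonzero} only for $d\in D_{g_Y}(\mu)$, together with its counterpart for
$X$. These are the weaker conditions \cite[(4.3.2)]{EM}. Statements~3 and~4 of
Theorem~\ref{strata} hold under them too: in \ref{embed}, rescale only the
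coordinates for which $\Psi_{E_d}\ne0$.
\end{remark}

\begin{thebibliography}{BCGGM}

\bibitem[AB]{AB} O. Amini and M. Baker,
\emph{Linear series on metrized complexes of algebraic curves},
Math. Ann. \textbf{362} (2015), 55--106.

\bibitem[AE]{AE} O. Amini and E. Esteves,
\emph{Tropicalization of linear series and tilings by polymatroids},
arXiv:2405.04306.

\bibitem[AEG1]{AEG1} O. Amini, E. Esteves and E. Garcez,
\emph{Residue polytopes}, arXiv:2410.13554.

\bibitem[AEG2]{AEG2} O. Amini, E. Esteves and E. Garcez,
\emph{Limit canonical series}, preprint.

\bibitem[BCGGM]{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and
M. M\"oller, \emph{Compactification of strata of abelian differentials},
Duke Math. J. \textbf{167} (2018), 2347--2416.

\bibitem[DM]{DM} P. Deligne and D. Mumford,
\emph{The irreducibility of the space of curves of given genus},
Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

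\bibitem[DW]{DW} A. Dress and W. Wenzel, \emph{Valuated matroids},
Adv. Math. \textbf{93} (1992), 214--250.

\bibitem[EH]{EH} D. Eisenbud and J. Harris,
\emph{Existence, decomposition, and limits of certain Weierstrass points},
Invent. Math. \textbf{87} (1987), 495--515.

\bibitem[E]{E} E. Esteves,
\emph{Linear systems and ramification points on reducible nodal curves},
Mat. Contemp. \textbf{14} (1998), 21--35.

\bibitem[EM0]{EM0} E. Esteves and N. Medeiros,
\emph{Limits of Weierstrass points in regular smoothings of curves with two
components}, arXiv:math/0003186.

\bibitem[EM]{EM} E. Esteves and N. Medeiros,
\emph{Limit canonical systems on curves with two components},
Invent. Math. \textbf{149} (2002), 267--338. Numbers refer to
arXiv:math/0008108.

\bibitem[F]{F} J. Fay, \emph{Theta functions on Riemann surfaces},
Lecture Notes in Math. 352, Springer, 1973.

\bibitem[GKZ]{GKZ} I. Gelfand, M. Kapranov and A. Zelevinsky,
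\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem[HN]{HN} X. Hu and C. Norton,
\emph{General variational formulas for Abelian differentials},
arXiv:1706.05366.

\bibitem[Ma]{Ma} L. Main\`o, \emph{Moduli space of enriched stable curves},
Ph.D. thesis, Harvard University, 1998.

\end{thebibliography}
\end{document}
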